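\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^N}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Ppmk}{\mathcal{P}^{\pm}_{k}}
\newcommand{\eps}{\varepsilon}

\title[Liouville theorems along $k$-planes]{Liouville theorems for truncated Laplacians: a short proof along $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Truncated Laplacians, viscosity supersolutions, Liouville theorems, critical exponents}
\subjclass[2020]{35J60, 35J70, 35B53}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorems of Birindelli, Galise and Leoni for $\Ppk$ and $\Pmk$, the sums of the $k$ largest and of the $k$ smallest eigenvalues of the Hessian. For $\Ppk$, a single comparison on a $k$-dimensional plane excludes supersolutions of the Lane--Emden equation in the sublinear, subcritical and critical ranges, both in the whole space and in a half space. In the half space it also yields the sharp exponent, which is $\frac{k}{k-2}$ rather than $\frac{k+1}{k-1}$.
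\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative viscosity solutions and supersolutions of the equations
\begin{align}
F(D^2u)&=0\quad\text{in }\Rn,\label{eq0}\\
F(D^2u)+u^p&=0\quad\text{in }\Rn,\label{eq1}\\
F(D^2u)+u^p&=0\quad\text{in }\Rn_+=\{(x',x_N):x_N>0\},\label{eq2}
\end{align}
where $F$ is one of the truncated Laplacians
$$
\Pmk(X)=\lambda_1(X)+\dots+\lambda_k(X),\qquad
\Ppk(X)=\lambda_{N-k+1}(X)+\dots+\lambda_N(X),
$$
and $\lambda_1(X)\le\dots\le\lambda_N(X)$ are the eigenvalues of the symmetric matrix $X$. Throughout, $p>0$ and $k$ is an integer with $1\le k<N$.

We prove all five main theorems of Birindelli, Galise and Leoni \cite{BGL}, the last one in a stronger form. The numbering, and all our comparisons, refer to the arXiv version of that paper. We begin with the homogeneous equation.

\begin{theorem}\label{T1}\leavevmode
\begin{enumerate}
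\item If $F=\Pmk$, then \eqref{eq0} has a nonconstant nonnegative classical solution.
\item If $F=\Ppk$ and $k\le2$, then every nonnegative viscosity supersolution of \eqref{eq0} is constant. If $F=\Ppk$ and $k>2$, then \eqref{eq0} has a nonconstant nonnegative classical supersolution.
\end{enumerate}
\end{theorem}

The next two statements describe the effect of the reaction term on each operator.

\begin{theorem}\label{T2}
Let $F=\Pmk$. Equation \eqref{eq1} has
\begin{enumerate}
\item a nonnegative viscosity solution $u\not\equiv0$, for every $p>0$;
\item a positive classical solution, if $p\ge1$;
\item no positive viscosity supersolution, if $p<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $F=\Ppk$ and $k>2$. Equation \eqref{eq1} has
\begin{enumerate}
\item no nonnegative viscosity supersolution $u\not\equiv0$, if $p\le\frac{k}{k-2}$;
\item a positive classical supersolution, if $p>\frac{k}{k-2}$;
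\item a positive classical solution, if $p\ge\frac{k+2}{k-2}$;
\item no radial positive classical solution, if $\frac{k}{k-2}<p<\frac{k+2}{k-2}$.
\end{enumerate}
\end{theorem}

The last two statements are about the half space.

\begin{theorem}\label{T4}
Let $F=\Pmk$. For every $p>0$, equation \eqref{eq2} has a bounded nonnegative viscosity solution which vanishes on $\partial\Rn_+$ and satisfies $\limsup_{x_N\to+\infty}u(x',x_N)>0$ uniformly in $x'$.
\end{theorem}

\begin{theorem}\label{T5}
Let $F=\Ppk$. Equation \eqref{eq2} has a nonnegative viscosity supersolution $u\not\equiv0$ if and only if $k>2$ and $p>\frac{k}{k-2}$.
\end{theorem}

In \cite{BGL}, nonexistence in the half space is obtained for $k=1$, and for $k>1$ and $p<\frac{k+1}{k-1}$. Theorem \ref{T5} contains this range. We are not aware of an earlier statement of the sharp one.

The nonexistence proofs for $\Ppk$ in \cite{BGL} follow Cutr\`\i\ and Leoni \cite{CL} and Leoni \cite{L}. In the whole space they combine the strong minimum principle, a three circles theorem, a cut-off test function and, at the critical exponent, a logarithmic barrier. The half space needs a further argument, with a nonradial subsolution, the spectrum of its Hessian and a second three circles theorem. Galise and Ishii \cite{GI} have recently adapted the half space argument to nonlocal operators. For uniformly elliptic operators, simpler proofs than that of \cite{CL} were found by Armstrong and Sirakov \cite{AS1,AS2}. These still obtain a lower and an upper bound by different means, and then improve the lower bound in the critical case.

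Here all these steps are replaced by one. Since $\Ppk$ dominates the Laplacian of every $k$-plane, we work on a single such plane, and there we compare $u$ with a radial function defined by an explicit integral. The result is the inequality $M'\ge cM^{k/(k-2)}/r$, whose positive solutions blow up (Proposition \ref{main}). No distinction among the values of $p$ is needed. The half space requires nothing more, because it is a union of $k$-planes parallel to its boundary. From viscosity theory we use only the definition.

Both ingredients have precedents. Harvey and Lawson \cite{HL} proved that supersolutions of $\Ppk(D^2u)=0$ restrict to superharmonic functions on $k$-planes. Lemma \ref{min} is a form of this fact with a source term, and we prove it by their penalization, which they trace to Crandall \cite[Lemma 4.1]{C}. Deducing a Liouville theorem from a lower bound by the potential of the source is a familiar method for the Laplacian, see \cite{DMP,CDM}, and the use of minima over balls comes from \cite{CL}. Our contribution is to combine these ideas so that only calculus in one variable remains.

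The existence statements and Theorem \ref{T2}-(3) were already short in \cite{BGL}, and the examples below are taken from there, with two economies. One construction serves for both Theorem \ref{T2}-(1) and Theorem \ref{T4}, and Theorem \ref{T2}-(3) is proved without a comparison principle. Finally, the reduction of Theorem \ref{T3}-(3),(4) to an ordinary differential equation is also that of \cite{BGL}. We settle that equation by the classical identity of Pohozaev \cite{P}, so that the theorem of Gidas and Spruck \cite{GS} is not needed.

\section{Preliminaries}

Let $\Omega\subset\Rn$ be open. As in \cite{CIL}, a lower semicontinuous function $u:\Omega\to\R$ is a viscosity supersolution of $F(D^2u)+f(x)=0$ if
$$
F(D^2\varphi(x_0))+f(x_0)\le0
$$
whenever $\varphi$ is $C^2$ near $x_0\in\Omega$ and $u-\varphi$ has a local minimum at $x_0$. We use this with $f=0$ and $f=u^p$. Subsolutions are defined symmetrically, and a solution is both.

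We write $x=(y,z)\in\R^k\times\R^{N-k}$ and identify $\R^k$ with $\{z=0\}$. A $k$-plane is an affine subspace of dimension $k$. The operators $\Ppmk$ are invariant under rigid motions, so any $k$-plane may be taken to be $\R^k$. The sum of $k$ diagonal entries of a symmetric matrix lies between the sum of its $k$ smallest and the sum of its $k$ largest eigenvalues. Hence
\begin{equation}\label{trace}
\Pmk(D^2\varphi)\le\Delta_y\varphi\le\Ppk(D^2\varphi).
\end{equation}
If $u(x)=\phi(|x|^2)$ with $\phi''\ge0$, then $D^2u=2\phi'I+4\phi''x\otimes x$, and since $k<N$,
\begin{equation}\label{convex}
\Pmk(D^2u)=2k\phi',\qquad \Ppk(D^2u)=2k\phi'+4|x|^2\phi''.
\end{equation}

\begin{lemma}[\textbf{Minimum principle on a $k$-plane}]\label{min}
Let $u$ be a viscosity supersolution of $\Ppk(D^2u)+f(x)=0$ in $\Omega$, with $f$ lower semicontinuous. Let $D$ be a bounded open subset of $\R^k$ with $\overline D\subset\Omega$. If $w\in C^2(D)\cap C(\overline D)$ and $\Delta w\le f$ in $D$, then
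$$
\min_{\overline D}\,(u+w)=\min_{\partial D}\,(u+w).
$$
\end{lemma}

\begin{proof}
Suppose not. Then for some small $\eps>0$ the function $h(y,z)=u(y,z)+w(y)-\eps|y|^2$ satisfies
$$
\mu:=\min_{\overline D}h(\cdot,0)<\min_{\partial D}h(\cdot,0).
$$
Choose $\rho>0$ with $K=\overline D\times\{|z|\le\rho\}\subset\Omega$, and let $x_j=(y_j,z_j)$ minimize $h+j|z|^2$ over $K$. Since $h$ is bounded below on $K$ and $h(x_j)+j|z_j|^2\le\mu$, a subsequence of $x_j$ converges to a point $(\bar y,0)$. By lower semicontinuity $h(\bar y,0)\le\mu$, so $\bar y\in D$. Thus $x_j$ is eventually interior to $K$. Testing $u$ there with $\varphi=\eps|y|^2-w(y)-j|z|^2$ and using \eqref{trace}, we get
$$
2k\eps-\Delta w(y_j)+f(x_j)\le0 .
$$
In the limit $2k\eps\le\Delta w(\bar y)-f(\bar y,0)\le0$, a contradiction.
\end{proof}

\section{Entire solutions}

\subsection{The equations $\Ppmk(D^2u)=0$}

\begin{proof}[Proof of Theorem \ref{T1}]
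\textbf{(1)} Take $u(x)=x_N^2$.

\smallskip\noindent
\textbf{(2)} Let $k\le2$. It suffices to prove that $u(b)\ge u(a)$ for any two distinct points $a,b$. After a rigid motion, $a=0$ and $b\in\R^k$. Given $t<u(0)$, choose $0<\delta<|b|$ such that $u(y)\ge t$ for $|y|\le\delta$. For $\eps>0$ the function
$$
w(y)=\eps\int_\delta^{|y|}s^{1-k}\,ds
$$
is harmonic in $\R^k\setminus\{0\}$, vanishes for $|y|=\delta$, and tends to $+\infty$ at infinity. So $u+w\ge t$ on the boundary of $\{y\in\R^k:\delta<|y|<R\}$ when $R$ is large, and Lemma \ref{min} gives $u(b)+w(b)\ge t$. Now let $\eps\to0$, and then $t\to u(0)$.

Let $k>2$, and set $U_\beta(x)=(1+|x|^2)^{-\beta}$ for $\beta>0$. By \eqref{convex},
\begin{equation}\label{Ubeta}
\Ppk(D^2U_\beta)=\Big(-2k\beta+4\beta(\beta+1)\frac{|x|^2}{1+|x|^2}\Big)U_{\beta+1}
\le-2\beta(k-2-2\beta)\,U_{\beta+1}.
\end{equation}
Thus $U_\beta$ is a supersolution of \eqref{eq0} whenever $2\beta\le k-2$.
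\end{proof}

\subsection{The equation $\Pmk(D^2u)+u^p=0$}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{(1)} Solve $v''=-v^p$, $v(0)=1$, $v'(0)=0$ on the largest interval where $v>0$. The solution is even and strictly concave, and $|v''|\le1$. Hence this interval is bounded, say $(-T,T)$, and $v\in C^1([-T,T])$ with $v(\pm T)=0$ and $v'(T)<0<v'(-T)$. Extend $v$ to $\R$ with period $2T$ and put
\begin{equation}\label{periodic}
u(x)=v(x_N-T),\qquad x\in\Rn .
\end{equation}
Where $u>0$ we have $D^2u=\mathrm{diag}(0,\dots,0,-u^p)$, and the equation holds classically. At a zero $x_0$, the function $u$ has a convex corner in the variable $x_N$, so no test function touches it from above. If $u-\varphi$ has a local minimum at $x_0$, then $\varphi$ has there a local maximum along $x_0+\R^k$, because $u$ does not depend on $y$. By \eqref{trace},
$$
\Pmk(D^2\varphi(x_0))\le\Delta_y\varphi(x_0)\le0=-u^p(x_0).
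$$

\smallskip\noindent
\textbf{(2)} Let $\phi(t)=e^{-t/(2k)}$ if $p=1$, and $\phi(t)=\big(1+\frac{p-1}{2k}t\big)^{-1/(p-1)}$ if $p>1$. Then $\phi''>0$ and $2k\phi'=-\phi^p$, so $\phi(|x|^2)$ is a solution by \eqref{convex}.

\smallskip\noindent
\textbf{(3)} Let $u$ be a positive supersolution. As in \cite{BK,BGL} we consider $u^{1-p}$. The function $u^{1-p}+\frac{1-p}{4k}|x|^2$ is lower semicontinuous and coercive, so it attains its minimum $c$ at some point $x_0$. Near $t=|x_0|^2$ the function
$$
\phi(t)=\Big(c-\frac{1-p}{4k}\,t\Big)^{\frac1{1-p}}
$$
is positive, smooth and convex, and $2k\phi'=-\frac12\phi^p$. Since $\phi(|x|^2)$ touches $u$ from below at $x_0$, formula \eqref{convex} gives $\frac12u^p(x_0)\le0$, which is false.
\end{proof}

\begin{remark}
\rm Part (3) holds for $p\le0$ as well. At a minimum point $x_0$ of $u+\eps|x|^2$ we have $u(x_0)\le u(0)$, and therefore $u^p(0)\le u^p(x_0)\le2k\eps$. This fails for small $\eps>0$.
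\end{remark}

\subsection{The equation $\Ppk(D^2u)+u^p=0$}

The following proposition is the main step. Its hypothesis on $p$ is automatic when $k\le2$.

\begin{proposition}\label{main}
Let $(k-2)p\le k$, and let $u\ge0$ be a viscosity supersolution of $\Ppk(D^2u)+u^p=0$ in an open set $\Omega\subset\Rn$. Then $u$ vanishes on every $k$-plane contained in $\Omega$.
\end{proposition}

\begin{proof}
If not, after a rigid motion we have $\R^k\subset\Omega$ and $u(0)>0$. The function
$$
m(r)=\min\{u(y):y\in\R^k,\ |y|\le r\}
$$
is nonincreasing, and $m(\delta)>0$ for some $\delta>0$ by lower semicontinuity. Let $g(r)$ be the mean of $m^p$ over $[r,r+\delta]$. Then $g$ is continuous and $m^p(r+\delta)\le g(r)\le m^p(r)$. Set
$$
M(r)=\int_0^rs^{k-1}g(s)\,ds,\qquad w(r)=\int_0^rs^{1-k}M(s)\,ds .
$$
Both functions are nondecreasing, and $M(r)>0$ for $r>0$ because $g(0)>0$. As $r\to0$, both $w'(r)/r$ and $w''(r)$ tend to $g(0)/k$. So $w(|y|)$ belongs to $C^2(\R^k)$, and its Laplacian is $g(|y|)\le u^p(y)$.

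Since $u\ge0$, Lemma \ref{min} gives $u(y)+w(|y|)\ge w(R)$ for $|y|\le R$. Minimizing over $|y|\le r$, we obtain
\begin{equation}\label{key}
m(r)\ge w(R)-w(r)\ge M(r)\int_r^Rs^{1-k}\,ds\qquad\text{for }0<r<R .
\end{equation}
Let $R\to\infty$. If $k\le2$ the integral diverges, which is a contradiction. If $k>2$ we get $m(r)\ge r^{2-k}M(r)/(k-2)$. Put $q=\frac k{k-2}$. From $p\le q$ and $m\le u(0)$ we have $m^p\ge u(0)^{p-q}m^q$. Hence, for $r\ge\delta$,
$$
M'(r)\ge r^{k-1}m^p(r+\delta)
\ge u(0)^{p-q}\,r^{k-1}\left(\frac{(2r)^{2-k}M(r)}{k-2}\right)^{q}
=\frac cr\,M^q(r),
$$
with a constant $c>0$. Dividing by $M^q$ and integrating, we find
$$
c\log\frac r\delta\le\frac{M^{1-q}(\delta)}{q-1}\qquad\text{for all }r\ge\delta,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{(1)} Apply Proposition \ref{main} with $\Omega=\Rn$.

In the remaining parts $p>\frac k{k-2}$. We put $\beta=\frac1{p-1}$, so that $\beta p=\beta+1$ and $0<2\beta<k-2$.

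\smallskip\noindent
\textbf{(2)} By \eqref{Ubeta}, $cU_\beta$ is a supersolution if $c>0$ and $c^{p-1}=2\beta(k-2-2\beta)$.

\smallskip\noindent
\textbf{(3)} and \textbf{(4)}. Let $v\in C^2([0,\infty))$ be positive, with $v'(0)=0$. We first check that $u(x)=v(|x|)$ solves \eqref{eq1} if and only if
\begin{equation}\label{ode}
v''+\frac{k-1}r\,v'+v^p=0\qquad\text{for }r>0 .
\end{equation}
The eigenvalues of $D^2u$ are $v''$, once, and $v'/r$, repeated $N-1\ge k$ times. So
$$
\Ppk(D^2u)=(k-1)\frac{v'}r+\max\Big\{v'',\frac{v'}r\Big\},
$$
and it is enough to see that each of the two equations forces $v''\ge v'/r$. If \eqref{eq1} holds and $v''<v'/r$ on an interval, then $v'/r=-v^p/k$ there. Differentiating gives the contradiction $v''-v'/r=pr^2v^{2p-1}/k^2>0$. If \eqref{ode} holds, then
\begin{equation}\label{flux}
-v'(r)=r^{1-k}\int_0^rs^{k-1}v^p(s)\,ds\ge\frac rk\,v^p(r),
\end{equation}
where the equality shows that $v$ decreases, and this gives the inequality. Therefore $v''-v'/r=-v^p-kv'/r\ge0$.

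Along a positive solution of \eqref{ode}, the Pohozaev function
$$
P(r)=r^k\Big((v')^2+\frac{2v^{p+1}}{p+1}\Big)+(k-2)r^{k-1}vv'
$$
satisfies, by direct differentiation,
\begin{equation}\label{poho}
P(0)=0,\qquad P'(r)=\Big(\frac{2k}{p+1}-(k-2)\Big)r^{k-1}v^{p+1}.
\end{equation}

Let $p\ge\frac{k+2}{k-2}$. The contraction principle, applied to
$$
v(r)=1-\int_0^rt^{1-k}\int_0^ts^{k-1}v^p(s)\,ds\,dt,
$$
gives a local $C^2$ solution of \eqref{ode} with $v(0)=1$ and $v'(0)=0$. Continue it to the largest interval $[0,R)$ where it is positive. There $P\le0$ by \eqref{poho}. If $R$ were finite, then as $r\to R$ the derivative $v'$ would have a finite limit $\ell<0$ by the equality in \eqref{flux}, and $v$ would tend to $0$ by maximality. Then $P\to R^k\ell^2>0$. So $R=\infty$, which proves (3).

Let $p<\frac{k+2}{k-2}$, that is $4\beta>k-2$, and suppose that $v(|x|)$ is a positive classical solution of \eqref{eq1}. The inequality in \eqref{flux} reads $(v^{1-p})'\ge(p-1)r/k$, so $v\le Cr^{-2\beta}$. Inserting this in the integral in \eqref{flux} and using $2\beta<k-2$, we get $|v'|\le Cr^{-2\beta-1}$. Thus $P(r)=O(r^{k-2-4\beta})\to0$ as $r\to\infty$. But by \eqref{poho}, $P$ increases strictly from $0$. This proves (4).
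\end{proof}

\section{Solutions in the half space}

\begin{proof}[Proof of Theorem \ref{T4}]
Restrict the solution \eqref{periodic} to the half space. It takes values in $[0,1]$, vanishes for $x_N=0$, and equals $1$ on every hyperplane $x_N=(2n+1)T$, $n\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $k<N$, for every $x\in\Rn_+$ the $k$-plane $x+\R^k$ is contained in $\Rn_+$. If $(k-2)p\le k$, Proposition \ref{main} therefore gives $u\equiv0$. If $(k-2)p>k$, restrict to $\Rn_+$ the supersolution of Theorem \ref{T3}-(2).
\end{proof}

\end{document}
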